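\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mand}{\qquad\text{and}\qquad}

\begin{document}

\title{Uniform Distribution of Fermat-like Quotients\\ for Almost All Small Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fractional parts of
$$
f_g(n)=\frac{g^{n-1}-1}{n}\mand \widetilde f_g(n)=\frac{g^n-g}{n}
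\qquad(n\le N)
$$
for one base $g$ at a time. We prove that they are uniformly distributed
for all but $o(G)$ of the bases $g\le G$, provided that $G\le N$ and
$\log G=(\log N)^{1-o(1)}$. In particular, $G=N^\eps$ is allowed. For almost
all such bases, this gives cancellation in the single exponential sums whose
estimation was left open by Banks, Garaev, Luca and Shparlinski. For every
fixed base $g>1$, we prove that $f_g(n)$ becomes uniformly distributed once a
single prime factor of size $n^{o(1)}$ is removed from its denominator. The
case of a fixed base with the full denominator remains open.
\end{abstract}

\section{Introduction}

For positive integers $g$ and $n$, put
$$
f_g(n)=\frac{g^{n-1}-1}{n}\mand \widetilde f_g(n)=\frac{g^n-g}{n}.
$$
The fractional parts of these quotients record the residues that arise when
the Fermat test to base $g$ is applied to $n$. They vanish when $n$ passes the
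test. Writing $\e(x)=\exp(2\pi ix)$, we can measure their distribution by the
sums
$$
T_g(a;N)=\sum_{\substack{n\le N\\ n\ \mathrm{composite}}}\e(af_g(n)),\qquad
\widetilde T_g(a;N)=\sum_{\substack{n\le N\\ n\ \mathrm{composite}}}
\e(a\widetilde f_g(n)),
$$
with a nonzero integer $a$.

Banks, Garaev, Luca and Shparlinski~\cite{BGLS} proved uniform distribution in
two easier settings. In the first, $g>1$ is fixed, but the denominator $n$ is
replaced by its largest prime factor $P(n)$. In the second, the denominator is
$n$, but $g$ runs through all reduced residues modulo $n$ inside the sum, so
that nothing follows about any one base. They asked for estimates of
$T_g(a;N)$ and $\widetilde T_g(a;N)$, and noted that they saw no approach to
these sums.

Our main result supplies such estimates for almost all bases in a very short
range. If $\eta>0$ is fixed, $N$ is large and
$\exp((\log N)^{1-\eta})\le G\le N$, then
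\begin{equation}\label{eq:main}
\sum_{g\le G}\sum_{n\le N}\alpha_g\beta_n\,\e(af_g(n))\ll\eta\,GN
\end{equation}
for arbitrary weights with $|\alpha_g|,|\beta_n|\le1$. The implied constant is
absolute, and the same bound holds for $\widetilde f_g(n)$ (see
Theorem~\ref{thm:bilinear}). Suppose now that $\log G=(\log N)^{1-o(1)}$, for
instance that $G=N^\eps$ or $G=N^{1/\log\log N}$. Then \eqref{eq:main} has two
consequences:
\begin{itemize}
\item For almost every \emph{individual base} $g\le G$, the sums $T_g(a;N)$ and
$\widetilde T_g(a;N)$ are $o(N)$, and both sequences of fractional parts,
taken over $n\le N$, are uniformly distributed.
\item For almost every \emph{individual modulus} $n\le N$, the residues of
$g^{n-1}$ modulo $n$, taken over $g\le G$, are uniformly distributed.
\end{itemize}

We do not settle the problem for a fixed base such as $g=2$. For a fixed base
we come within one prime factor of it. Theorem~\ref{thm:fixed} shows that the
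uniform distribution proved in~\cite{BGLS} for $(g^{n-1}-1)/P(n)$ persists
when $P(n)$ is replaced by $n/\ell(n)$, where $\ell(n)$ is a specified prime
factor of $n$, of size $n^{o(1)}$ for almost all $n$.

Earlier results with the full denominator concern density and thin
subsequences. Cilleruelo, Kumchev, Luca, Ru\'e and Shparlinski~\cite{CKLRS}
showed that $\{g^n/n\}$ is dense in $[0,1)$ for fixed $g>1$, by finding a
uniformly distributed subsequence supported on a set of density zero; see
also~\cite{Dub,Lind}. For the classical Fermat quotients modulo a prime $p$,
Heath-Brown~\cite{HB} proved uniform distribution over the bases
$g\le p^{1/2+\eps}$, and Shparlinski~\cite{Shp} reached $g\le p^\eps$ for
almost all $p$. Those results rest on an interpretation of the sums as
multiplicative character sums, which is not available here.

Our proof writes a typical base as a product of many variables and applies the
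H\"older inequality in each of them, as in the work of Karatsuba~\cite{Kar} and
of Bourgain and Garaev~\cite{BG} on short Kloosterman sums. The usual next step
would be to show that the sums $v_1^n+\cdots+v_k^n$ are well spread modulo the
divisors of $n$. For a prime factor well above $N^{1/2}$ this can be done by
counting prime divisors, as in~\cite[Lemma~9]{BGLS}, and a theorem of
Bourgain~\cite{Bou} then applies. For prime factors between $G$ and $N^{1/2}$
we have no such information, so we remove them from the modulus instead. Each
variable is used to remove one divisor $D\le N^{1/2-\delta}$ of $n$, by pairing
sums that agree modulo $D$. The danger is that this also destroys the
oscillation modulo the rest of $n$. However, the pairing depends only on $D$
and on $n$ modulo $\varphi(D)$. These data leave enough freedom in $n$ to show
that a chosen small prime factor of $n$ almost always survives. This step is
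related to the $q$-analogue of van der Corput's method~\cite{GR}, where the
variable has to be longer than the factor removed, and to Bourgain's treatment
of sparse polynomials~\cite{BouM}.

The letters $p$, $q$ and $\ell$ always stand for primes, and $\varphi$ is the
Euler function. We write $\Prob$ and $\E$ for probability and expectation; all
probability spaces are finite. The constants implied by $O$ and $\ll$ are
absolute, but $N$ is always assumed to be large in terms of the parameters that
have been declared fixed. The symbol $o$ refers to $N\to\infty$ with those
parameters held constant.

\section{Preliminary Results}

\subsection{Arithmetic Estimates}

We fix $b\in\{-1,0\}$ and $\delta\in(0,1/100]$, and put
\begin{gather*}
d=\lceil100/\delta\rceil+6,\qquad \theta=\delta/2000,\qquad L=\log N,\\
k=\lceil4L^\theta\rceil,\qquad Y=\exp(L^{1-\theta}),\qquad Q=Y^{10},\qquad
\Delta=\exp(-L^{1/5}).
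\end{gather*}
Since $d\le101/\delta$, we have
\begin{equation}\label{eq:param}
(2k)^d\le L^{1/10},\qquad k!\le N,\qquad Y^k\ge N^4,\qquad
Q^{1/\delta}=N^{o(1)}.
\end{equation}

Let $\cQ$ be the set of primes in $[Q,Q^{1/\delta}]$. Let $\cN=\cN(N)$ be the
set of $n\le N$ with the following two properties:
\begin{enumerate}
\item[(i)] $n$ has a prime factor in $\cQ$, and the least such factor $q(n)$
does not divide $\varphi(n)$;
\item[(ii)] either $P(n)\le N^{1/2-\delta}$ or
$N^{1/2+\delta}<P(n)\le N^{1-\delta}$.
\end{enumerate}

We use the trivial bound
\begin{equation}\label{eq:AP}
\sum_{\substack{p\le N\\ p\equiv1\ (\mathrm{mod}\ t)}}\frac1p
\le\sum_{j\le N}\frac1{jt}\le\frac{2L}{t},
\end{equation}
and the standard sieve bound (see~\cite[Chapter~I.4]{Ten})
\begin{equation}\label{eq:sieve}
\#\{n\le N: p\nmid n\text{ for all }y<p\le z\}\ll\frac{N\log y}{\log z}
\qquad(2\le y\le z\le N).
\end{equation}

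The first lemma shows that $\cN$ contains most integers up to $N$. Its
conditions are slightly wider than this requires, for use in
Section~\ref{sec:fixed}.

\begin{lemma}\label{lem:typical}
Let $\cE$ be the set of $n\le N$ for which at least one of the following holds:
\begin{enumerate}
\item[(a)] $n$ has no prime factor in $[Q,Q^{1/(2\delta)}]$;
\item[(b)] some prime $q>Q^{1/2}$ divides both $n$ and $\varphi(n)$;
\item[(c)] $n$ has a prime factor in
$(N^{1/2-2\delta},N^{1/2+\delta}]\cup(N^{1-2\delta},N]$.
\end{enumerate}
Then $\#\cE\ll\delta N$, and every $n\le N$ outside $\cE$ belongs to $\cN$.
\end{lemma}

\begin{proof}
Conditions (a) and (c) hold for $O(\delta N)$ integers, by~\eqref{eq:sieve} and
by the Mertens formula, respectively. In case (b), either $q^2\mid n$, or
$pq\mid n$ for some $p\equiv1\pmod q$. By~\eqref{eq:AP}, this happens for at
most $\sum_{q>Q^{1/2}}(1+2L)N/q^2=o(N)$ integers. The last assertion follows
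from the definitions.
\end{proof}

Let $\cF$ be the set of functions
\begin{equation}\label{eq:F}
F(x)=v_1^x+\cdots+v_k^x-w_1^x-\cdots-w_k^x
\end{equation}
that do not vanish identically, where the $v_i$ and $w_i$ are positive integers
not exceeding $\exp(Y^2)$. After collecting terms, we can write any $F\in\cF$
as
\begin{equation}\label{eq:collected}
F(x)=\sum_{i=1}^sc_iz_i^x,\qquad 1\le s\le2k,\quad 0<|c_i|\le k,
\end{equation}
with distinct positive integers $z_i$. By Rolle's theorem and induction, a
nontrivial real linear combination of $z_1^x,\ldots,z_s^x$ has fewer than $s$
real zeros. Equivalently,
\begin{equation}\label{eq:det}
\det\bigl(z_i^{h_j}\bigr)_{i,j=1}^s\ne0\qquad\text{whenever }h_1<\cdots<h_s.
\end{equation}

The next two lemmas show that certain prime factors of $n$ rarely divide
$F(n+b)$. In the first, it is essential that $n$ may be confined to a
progression with a very large modulus. The use of~\eqref{eq:det} to count zeros
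modulo a prime is a familiar device in the theory of recurrence sequences
(see~\cite{EPSW}).

\begin{lemma}\label{lem:small}
Let $F\in\cF$, and let $M$ and $v$ be integers with $1\le M\le N^{1-\delta}$.
There are at most $\Delta^4N/M$ pairs $(n,q)$ with $n\le N$ and $q\in\cQ$ such
that
$$
n\equiv v\pmod M,\qquad q\nmid M,\qquad q\mid n,\qquad q\mid F(n+b).
$$
\end{lemma}

\begin{proof}
Write $F$ as in~\eqref{eq:collected}, and put $H=\lceil\exp(L^{1/4})\rceil$. We
first set aside two kinds of exceptional primes $q\in\cQ$.

The first kind consists of the primes that divide some $z_i$, or some
determinant~\eqref{eq:det} with integers $0\le h_1<\cdots<h_s<H$. There are at
most $H^{2k}$ such determinants, and each is a nonzero integer of absolute value
at most $s!\exp(sHY^2)$. Hence there are $O(kH^{2k+1}Y^2)$ primes of this kind.
This is less than $Y^3$, so the sum of their reciprocals is at most $Y^{-7}$.

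The second kind consists of the primes with $\gcd(q-1,M)>H^{1/2}$. Put
$\sigma=1/\log L$. By~\eqref{eq:AP}, the sum of their reciprocals is at most
$$
2L\sum_{\substack{t\mid M\\ t>H^{1/2}}}\frac1t
\le2LH^{-\sigma/2}\prod_{p\mid M}(1-p^{\sigma-1})^{-1}\le L^2H^{-\sigma/2}.
$$
Indeed, $p^{\sigma-1}\le3/p$ for $p\le L$, while $M$ has at most $L$ prime
factors $p>L$, each with $p^{\sigma-1}\le3/L$. The product is therefore
$(\log L)^{O(1)}$.

For a given $q\in\cQ$ with $q\nmid M$, the integers $n$ in question lie in one
progression $n_0+jqM$. Since $q^2M\le N$, the relevant values of $j$ can be
covered by blocks of $q-1$ consecutive integers, of total length at most
$2N/(qM)$. For exceptional $q$ we use this trivial bound.

Let $q$ be nonexceptional. Then $F(x)$ has period $q-1$ modulo $q$. If $q$
divided $F(x+h_1),\ldots,F(x+h_s)$ with $0\le h_1<\cdots<h_s<H$, then the
nonzero vector $(c_iz_i^x)_{i\le s}$ would show that the matrix
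in~\eqref{eq:det} is singular modulo $q$. So any $H$ consecutive integers
contain fewer than $2k$ zeros of $F$ modulo $q$, and a full period contains at
most $4k(q-1)/H$ zeros. As $j$ runs through a block, $n_0+jqM+b$ meets each
residue class modulo $q-1$ at most $\gcd(q-1,M)\le H^{1/2}$ times. Hence
$q\mid F(n+b)$ for a proportion at most $4kH^{-1/2}$ of each block.

Since $\sum_{q\in\cQ}1/q\le L$, the total number of pairs is at most
$$
\frac{2N}{M}\left(Y^{-7}+L^2H^{-\sigma/2}+4kLH^{-1/2}\right)
\le\frac{\Delta^4N}{M}.
$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:large}
Let $F\in\cF$. At most $4kN^{1-\delta}$ integers $n\le N$ have a prime factor
$p\in(N^{1/2+\delta},N^{1-\delta}]$ that divides $F(n+b)$.
\end{lemma}

\begin{proof}
Write $n=pm$, so that $m\le N^{1/2-\delta}$. The value $m=1$, together with the
fewer than $2k$ values for which $F(m+b)=0$, accounts for at most
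$2kN^{1-\delta}$ integers $n$. For every other $m$, the exponents $n+b$ and
$m+b$ are positive and congruent modulo $p-1$. Thus $p$ divides $F(m+b)$, and
$0<|F(m+b)|\le k\exp(mY^2)$. This leaves at most $mY^2$ choices for $p$.
Summing over $m$ gives at most $N^{1-2\delta}Y^2\le N^{1-\delta}$ further
integers.
\end{proof}

\subsection{Estimates for Exponential Sums}

The only deep result that we need is the following theorem of
Bourgain~\cite[Theorem~A]{Bou}.

\begin{lemma}\label{lem:Bourgain}
Let $0<\gamma<1/4$ and $r\ge2$. There is $\tau=\tau(\gamma,r)>0$ with the
following property. If $p$ is sufficiently large and the sets
$\cX_1,\ldots,\cX_r\subseteq\F_p$ satisfy $\#\cX_j>p^\gamma$ for all $j$ and
$\prod_j\#\cX_j>p^{1+\gamma}$, then
$$
\Bigl|\sum_{x_1\in\cX_1}\cdots\sum_{x_r\in\cX_r}\e(x_1\cdots x_r/p)\Bigr|
\le p^{-\tau}\prod_{j=1}^r\#\cX_j.
$$
\end{lemma}

We apply it in the following form, with the variables numbered as they will be
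in Section~\ref{sec:multi}.

\begin{lemma}\label{lem:measures}
There is $\tau=\tau(\delta)>0$ with the following property. Let $p$ be
sufficiently large, and let $X_7,\ldots,X_d$ be independent random elements of
$\F_p$, none of which takes any value with probability greater than
$p^{-\delta/50}$. Then, for $p\nmid a$,
$$
|\E\,\e(aX_7\cdots X_d/p)|\le p^{-\tau}.
$$
\end{lemma}

\begin{proof}
We may absorb $a$ into $X_7$. Put $K=\lfloor p^{\delta/50}\rfloor$. The
probability vectors with all entries at most $1/K$ form a polytope whose
vertices are the uniform distributions on $K$-element sets. It is therefore
enough to treat such distributions. Since $K^{d-6}>p^{3/2}$, these are covered
by Lemma~\ref{lem:Bourgain} with $\gamma=\delta/100$ and $r=d-6$.
\end{proof}

The next lemma is the tool for removing divisors from the modulus.

\begin{lemma}\label{lem:Holder}
Let $\psi$ be an additive character of a finite commutative ring $R$, and let
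$\chi$ be a map from the positive integers to $R$. For $j=1,\ldots,s$, let
$\cA_j$ be a nonempty finite set of positive integers, and suppose that
$\cA_j^k$ is partitioned into classes. Choose $u_j$ uniformly from $\cA_j$.
Independently, choose $(v_{j1},\ldots,v_{jk})$ uniformly from $\cA_j^k$, then
choose $(w_{j1},\ldots,w_{jk})$ uniformly from its class, and put
$$
X_j=\sum_{i=1}^k\bigl(\chi(v_{ji})-\chi(w_{ji})\bigr).
$$
Make these choices independently for different $j$, and let $\xi$ be a random
element of $R$ independent of all of them. Then
$$
|\E\,\psi(\xi\chi(u_1)\cdots\chi(u_s))|^{(2k)^s}\le\E\,\psi(\xi X_1\cdots X_s).
$$
\end{lemma}

\begin{proof}
Put $S=\chi(v_{11})+\cdots+\chi(v_{1k})$. For fixed $y\in R$, the Cauchy
inequality over the classes $C$ of $\cA_1^k$ gives
$$
|\E\,\psi(y\chi(u_1))|^{2k}=|\E\,\psi(yS)|^2
\le\sum_C\Prob(C)\,\bigl|\E(\psi(yS)\mid C)\bigr|^2=\E\,\psi(yX_1).
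$$
Averaging over $y=\xi$ and using the H\"older inequality, we obtain the case
$s=1$. The general case follows by applying this to each variable in turn, with
all the other factors included in $\xi$.
\end{proof}

We call a set $\cA$ of positive integers \emph{admissible} if $\#\cA\ge Y$ and
$\max\cA\le\exp(Y^2)$. Given such a set and positive integers $D\le N$ and
$\nu$, partition $\cA^k$ according to the residue of
$v_1^\nu+\cdots+v_k^\nu$ modulo $D$. Choose two $k$-tuples as in
Lemma~\ref{lem:Holder}, and form the function~\eqref{eq:F}. We denote the
distribution of this random function $F$ by $\mu(\cA;D,\nu)$.

\begin{lemma}\label{lem:mu}
If $F$ has distribution $\mu(\cA;D,\nu)$, then $D\mid F(\nu)$ and
$\Prob(F\notin\cF)\le N^{-2}$. For given $\cA$ and $D$, and for $\nu\ge D$, the
distribution depends only on $\nu$ modulo $\varphi(D)$.
\end{lemma}

\begin{proof}
The divisibility holds by construction. The function $F$ vanishes identically
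only if the second tuple is a permutation of the first. There are at most $D$
classes $C$, so by~\eqref{eq:param} this has probability at most
$$
\sum_C\frac{\#C}{(\#\cA)^k}\cdot\frac{k!}{\#C}\le\frac{D\,k!}{Y^k}\le N^{-2}.
$$
Finally, for every integer $u$ and every $\nu\ge D$, the residue of $u^\nu$
modulo $D$ depends only on $\nu$ modulo $\varphi(D)$. This is seen by working
modulo each prime power dividing $D$.
\end{proof}

\section{Multilinear Exponential Sums}\label{sec:multi}

All of our results come from the following estimate, in which the base runs
through an arbitrary product set. The second term in the phase is included so
that we can later apply the Cauchy inequality.

\begin{theorem}\label{thm:multi}
Let $\cA_1,\ldots,\cA_d$ be admissible sets, and let $m\le N$ and $t$ be
positive integers. Choose $u_j\in\cA_j$ uniformly and independently, and put
$g=u_1\cdots u_d$. For $n\in\cN$, let
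$$
\Theta(n)=\max_{\substack{a,c\in\Z\\ q(n)\nmid a}}
\left|\E\,\e\left(\frac{ag^{n+b}}{n}+\frac{cg^t}{m}\right)\right|.
$$
Then, for $N$ large in terms of $\delta$ alone,
$$
\sum_{n\in\cN}\Theta(n)\le2N\exp(-L^{1/10}).
$$
\end{theorem}

\begin{proof}
For $n\in\cN$, write $q=q(n)$ and $\nu=n+b$. Put $D_0=P(n)$ if
$P(n)>N^{1/2+\delta}$, and $D_0=1$ otherwise. Every prime factor of $n/(qD_0)$
is at most $N^{1/2-\delta}$. Start with the list of these primes, with
multiplicity, and repeatedly replace two entries by their product whenever that
product is at most $N^{1/2-\delta}$. At most five entries remain at the end,
since six would force $n>N^{3(1/2-\delta)}>N$. We can thus fix, for each
$n\in\cN$, a factorization
\begin{equation}\label{eq:blocks}
n=qD_0D_1\cdots D_5,\qquad 1\le D_1,\ldots,D_5\le N^{1/2-\delta}.
\end{equation}
Since $q\nmid\varphi(n)$, we have $q^2\nmid n$, and so
$q\nmid D_j\varphi(D_j)$ for $1\le j\le5$.

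We attach to $n$ independent random functions $F_1,\ldots,F_d$, where $F_j$ has
distribution
$$
\begin{cases}
\mu(\cA_j;D_j,\nu)&\text{if }1\le j\le5,\\
\mu(\cA_6;m,t)&\text{if }j=6,\\
\mu(\cA_j;1,1)&\text{if }7\le j\le d.
\end{cases}
$$
For $j\ge6$ this distribution does not depend on $n$. We now discard three
small sets of integers $n\in\cN$.

Let $\cE_1$ be the set of $n$ such that $\Prob(q\mid F_j(\nu))>\Delta^2$ for
some $j\le6$. Fix $j\le5$. Group the integers $n\in\cN$ by the value $D$ of
$D_j$ and by their residue modulo $M=D\varphi(D)\le N^{1-2\delta}$. Since
$D\mid n$, there are at most $\varphi(D)$ groups for each $D$. Since
$\nu\ge D$, Lemma~\ref{lem:mu} shows that $F_j$ has the same distribution for
all $n$ in a group. We may therefore fix $F_j$ first and then sum over the
group by Lemma~\ref{lem:small}. Allowing for the event $F_j\notin\cF$, we get
$$
\sum_{n\in\cN}\Prob(q\mid F_j(\nu))
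\le\frac1N+\sum_{D\le N^{1/2-\delta}}\varphi(D)\,\frac{\Delta^4N}{D\varphi(D)}
\ll\Delta^4LN.
$$
The same bound holds for $j=6$, by Lemma~\ref{lem:small} with $M=1$. Hence
\begin{equation}\label{eq:E1}
\#\cE_1\ll\Delta^2LN.
\end{equation}

Let $\cE_2$ be the set of $n$ with $D_0>1$ such that
$\Prob(D_0\mid F_j(\nu))>N^{-3\delta/4}$ for some $j\ge7$. For each $j$, the
sum of these probabilities over all $n\in\cN$ with $D_0>1$ is at most
$5kN^{1-\delta}$, by Lemmas~\ref{lem:large} and~\ref{lem:mu}. Hence
\begin{equation}\label{eq:E2}
\#\cE_2\le5dkN^{1-\delta/4}.
\end{equation}

Let $u_j'$ be an independent copy of $u_j$. Let $\cE_3$ be the set of $n$ such
that either $\gcd(\nu,q-1)>Y^{1/2}$, or $\Prob(q\mid u_j-u_j')>2/Y$ for some
$j$. By~\eqref{eq:AP}, the first condition holds for at most
$$
\sum_{h>Y^{1/2}}\ \sum_{\substack{q\in\cQ\\ q\equiv1\ (\mathrm{mod}\ h)}}
\frac{2N}{qh}\ll LNY^{-1/2}
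$$
integers $n$. For the second condition, note that $\Prob(u_j=u_j')\le1/Y$, and
that a nonzero difference $u_j-u_j'$ has at most $Y^2$ prime factors in $\cQ$.
So this condition holds for at most $dY^3$ primes $q$, each of which divides at
most $N/Y^{10}$ integers $n$. Hence
\begin{equation}\label{eq:E3}
\#\cE_3\ll LNY^{-1/2}.
\end{equation}

By \eqref{eq:E1}, \eqref{eq:E2} and~\eqref{eq:E3}, the three sets together
contain at most $\Delta N$ integers. It remains to show that
$\Theta(n)\le\exp(-L^{1/10})$ for every other $n\in\cN$. Fix such an $n$.

We begin with the modulus $qD_0$. Put $\kappa=(2k)^{6-d}$. We claim that
\begin{equation}\label{eq:core}
\left|\E\,\e\left(\frac{A(u_7\cdots u_d)^\nu}{qD_0}\right)\right|
\le\Delta^{2\kappa}\qquad(A\in\Z,\ q\nmid A).
\end{equation}

Suppose first that $D_0\mid A$, which includes the case $D_0=1$. The phase then
has denominator $q$. Since $n\notin\cE_3$, the fibres of the map
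$x\mapsto x^\nu$ on $\F_q$ have at most $Y^{1/2}$ elements. By the Cauchy
inequality, for every $y$,
$$
\Prob(u_j^\nu\equiv y\ (\mathrm{mod}\ q))^2
\le Y^{1/2}\,\Prob(q\mid u_j-u_j')\le2Y^{-1/2}.
$$
Thus $u_j^\nu$ takes each value modulo $q$ with probability at most
$Y^{-1/5}\le q^{-\delta/50}$. Lemma~\ref{lem:measures} bounds the left side
of~\eqref{eq:core} by $q^{-\tau}\le\Delta^2$.

Suppose next that $D_0=p$ is prime and $p\nmid A$. By Lemma~\ref{lem:Holder}
with trivial partitions, the left side of~\eqref{eq:core}, raised to the power
$1/\kappa$, is at most
\begin{equation}\label{eq:pq}
\E\,\e\left(\frac{AF_7(\nu)\cdots F_d(\nu)}{pq}\right).
\end{equation}
Each $F_j(\nu)$ here is a difference of two independent, identically
distributed integers. By the Cauchy inequality, no residue modulo $p$ is more
likely than zero. Since $n\notin\cE_2$, every residue has probability at most
$N^{-3\delta/4}$. Now condition on the residues of $F_7(\nu),\ldots,F_d(\nu)$
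modulo $q$. Outside an event of probability at most $dqN^{-\delta/8}$, each of
these residues is one that has probability at least $N^{-\delta/8}$. The
conditioned variables are still independent, and each takes every value modulo
$p$ with probability at most $N^{-5\delta/8}\le p^{-\delta/50}$. By the Chinese
Remainder Theorem, the exponential in~\eqref{eq:pq} is a product of a factor
modulo $q$, which is now constant, and a factor modulo $p$ with a nonzero
coefficient. Lemma~\ref{lem:measures} therefore bounds~\eqref{eq:pq} by
$p^{-\tau}+dqN^{-\delta/8}\le\Delta^2$. This proves~\eqref{eq:core}.

Finally, we remove $D_1,\ldots,D_5$ and $m$. Let $a$ and $c$ attain the maximum
in $\Theta(n)$. Apply Lemma~\ref{lem:Holder} with $s=6$,
\begin{gather*}
R=\Z/n\Z\times\Z/m\Z,\qquad \psi(x,y)=\e(ax/n+cy/m),\\
\chi(u)=(u^\nu,u^t),\qquad \xi=\chi(u_7\cdots u_d),
\end{gather*}
and with the partitions that define $F_1,\ldots,F_6$. Then
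$X_j=(F_j(\nu),F_j(t))$. The second coordinate of $X_6$ is zero, and
$D_j\mid F_j(\nu)$ for $1\le j\le5$. In view of~\eqref{eq:blocks}, we obtain
$$
\Theta(n)^{(2k)^6}\le\E\,\e\left(\frac{A(u_7\cdots u_d)^\nu}{qD_0}\right),
\qquad\text{where}\quad A=aF_6(\nu)\prod_{j=1}^5\frac{F_j(\nu)}{D_j}.
$$
The random integer $A$ is independent of $u_7,\ldots,u_d$. Since $q\nmid a$ and
$n\notin\cE_1$, we have $\Prob(q\mid A)\le6\Delta^2$. So~\eqref{eq:core} gives
$$
\Theta(n)^{(2k)^6}\le6\Delta^2+\Delta^{2\kappa}\le\Delta^{\kappa},
$$
where we have used that $\Delta^\kappa=o(1)$ by~\eqref{eq:param}.
Using~\eqref{eq:param} again, we conclude that
$$
\Theta(n)\le\exp\bigl(-L^{1/5}(2k)^{-d}\bigr)\le\exp(-L^{1/10}),
$$
as required.
\end{proof}

\section{Short Exponential Sums over the Base}

We pass from product sets to intervals by means of the Tur\'an--Kubilius
inequality, in the manner of K\'atai~\cite{Kat}.

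\begin{theorem}\label{thm:short}
Uniformly for $G\ge\exp(L^{1-\theta/4})$ and for positive integers $m\le N$ and
$t$, we have
$$
\sum_{n\in\cN}\ \max_{\substack{a,c\in\Z\\ q(n)\nmid a}}
\left|\sum_{g\le G}\e\left(\frac{ag^{n+b}}{n}+\frac{cg^t}{m}\right)\right|
=o(GN).
$$
\end{theorem}

\begin{proof}
Let $X$ run through the integer powers of $1+1/L$ that lie in the interval
$[Y^2,\exp(L^{1-\theta/2})]$, and let $\cP_X$ be the set of primes in
$(X,X(1+1/L)]$. By the Prime Number Theorem with the classical error term,
$\#\cP_X\sim X/(L\log X)$, so each $\cP_X$ is admissible. Let $\cP$ be the
union of these sets, and put
$$
V=\sum_{p\in\cP}\frac1p,\qquad \lambda_X=\frac{\#\cP_X}{VX}.
$$
Then $V=(\theta/2)\log L+O(1)$ tends to infinity, and
$\sum_X\lambda_X=1+O(1/L)$.

Let $U\ge G^{1/2}$, and let $\omega(g)$ count the prime factors of $g$ in
$\cP$. The Tur\'an--Kubilius inequality~\cite[Chapter~III.3]{Ten} gives
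$\sum_{g\le U}(\omega(g)-V)^2\ll UV$. Hence, for any function $\Phi$ with
$|\Phi|\le1$,
$$
\frac1U\sum_{g\le U}\Phi(g)
=\frac1{UV}\sum_{p\in\cP}\ \sum_{h\le U/p}\Phi(ph)+O(V^{-1/2}).
$$
For $p\in\cP_X$, replacing $U/p$ by $U/X$ changes the inner sum by
$O(U/(pL))$. Therefore, uniformly in $U$ and $\Phi$,
$$
\frac1U\sum_{g\le U}\Phi(g)
=\sum_X\lambda_X\,\frac XU\sum_{h\le U/X}\frac1{\#\cP_X}
\sum_{p\in\cP_X}\Phi(ph)+o(1).
$$
We apply this formula $d$ times, starting from $U=G$. This is allowed because
$G'=G/(X_1\cdots X_d)$ is always at least $G^{1/2}$. The result is
$$
\frac1G\sum_{g\le G}\Phi(g)
=\sum_{X_1,\ldots,X_d}\frac{\lambda_{X_1}\cdots\lambda_{X_d}}{G'}
\sum_{h\le G'}\E\,\Phi(hu_1\cdots u_d)+o(1),
$$
where the $u_j$ are independent and uniform on $\cP_{X_j}$.

Take $\Phi(g)=\e(ag^{n+b}/n+cg^t/m)$ with $q(n)\nmid a$. At most $G'/Q$ of the
integers $h\le G'$ are divisible by $q(n)$. For any other $h$, we absorb the
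powers of $h$ into $a$ and $c$, and find that
$|\E\,\Phi(hu_1\cdots u_d)|\le\Theta(n)$. Here $\Theta(n)$ is formed with the
sets $\cA_j=\cP_{X_j}$. These bounds do not depend on $a$ and $c$. Summing over
$n\in\cN$ and applying Theorem~\ref{thm:multi} for each choice of
$X_1,\ldots,X_d$, we obtain the result.
\end{proof}

\section{Single Exponential Sums for Almost All Bases}

We can now prove our main result.

\begin{theorem}\label{thm:bilinear}
Fix $\eta\in(0,1)$, and let $N$ be large in terms of $\eta$. Suppose that
$$
\exp\bigl((\log N)^{1-\eta}\bigr)\le G\le N,
$$
and that $a$ is an integer with $0<|a|\le N/(\eta G)$. Then, for all complex
numbers $\alpha_g$ and $\beta_n$ of absolute value at most $1$,
$$
\sum_{g\le G}\sum_{n\le N}\alpha_g\beta_n\,\e(af_g(n))\ll\eta\,GN,
$$
with an absolute implied constant. The same bound holds with
$\widetilde f_g(n)$ in place of $f_g(n)$. In particular,
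$$
\frac1G\sum_{g\le G}\left(|T_g(a;N)|+|\widetilde T_g(a;N)|\right)\ll\eta N.
$$
\end{theorem}

\begin{proof}
Put $\delta=8000\eta$, so that $\eta=\theta/4$. We may assume that
$\delta\le1/100$, since otherwise the bounds are trivial. Let $\cN^*$ be the set
of $n\in\cN$ with $n>\eta N$ and $q(n)\nmid a$. Since $|a|\le N$, at most
$LN/Q$ integers $n\le N$ share a prime factor from $\cQ$ with $a$. So, by
Lemma~\ref{lem:typical}, the terms with $n\notin\cN^*$ contribute $O(\eta GN)$.

For the other terms, the Cauchy inequality gives
\begin{multline*}
\Bigl|\sum_{g\le G}\sum_{n\in\cN^*}\alpha_g\beta_n\,\e(ag^{n+b}/n)\Bigr|^2\\
\le G\sum_{m\in\cN^*}\sum_{n\in\cN^*}
\left|\sum_{g\le G}\e\left(\frac{ag^{n+b}}{n}-\frac{ag^{m+b}}{m}\right)\right|.
\end{multline*}
We apply Theorem~\ref{thm:short} for each $m$, with $t=m+b$, and obtain
\begin{equation}\label{eq:bil}
\sum_{g\le G}\sum_{n\in\cN^*}\alpha_g\beta_n\,\e(ag^{n+b}/n)=o(GN),
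\end{equation}
uniformly in $a$, $G$ and the weights.

For $f_g(n)$, take $b=-1$ and absorb the factor $\e(-a/n)$ into $\beta_n$. For
$\widetilde f_g(n)$, take $b=0$ and expand
$$
\e(-ag/n)=\sum_{j=0}^\infty\frac{(-2\pi i\eta^{-2})^j}{j!}
\left(\frac gG\right)^j\left(\frac{\eta^2aG}{n}\right)^j.
$$
The last two factors have absolute value at most $1$ when $g\le G$ and
$n\in\cN^*$. Hence~\eqref{eq:bil} applies to each term, and the total is again
$o(GN)$ because $\eta$ is fixed.

For the last assertion, let $\beta_n$ be the indicator function of the
composite numbers, and choose $\alpha_g$ of absolute value $1$ so that
$\alpha_gT_g(a;N)$, or $\alpha_g\widetilde T_g(a;N)$, is nonnegative.
\end{proof}

The \emph{discrepancy} of a finite sequence in $[0,1)$ is the supremum, over
all subintervals, of the absolute difference between the proportion of terms in
the subinterval and its length.

\begin{cor}\label{cor:ud}
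Let $G=G(N)\le N$ satisfy $\log G=(\log N)^{1-o(1)}$. Then:
\begin{enumerate}
\item[(i)] for all but $o(G)$ bases $g\le G$, the sequence
$(\{f_g(n)\})_{n\le N}$ has discrepancy $o(1)$;
\item[(ii)] for all but $o(N)$ moduli $n\le N$, the sequence
$(\{f_g(n)\})_{g\le G}$ has discrepancy $o(1)$.
\end{enumerate}
Both statements also hold for $\widetilde f_g(n)$.
\end{cor}

\begin{proof}
Fix $\eta\in(0,1)$. By the Erd\H os--Tur\'an
inequality~\cite[Chapter~2, Theorem~2.5]{KN}, the discrepancy in (i) is
$$
\ll\eta+\sum_{1\le a\le1/\eta}\frac1{aN}\Bigl|\sum_{n\le N}\e(af_g(n))\Bigr|.
$$
For large $N$, Theorem~\ref{thm:bilinear} shows that the mean of this
expression over $g\le G$ is $O(\eta\log(2/\eta))$. Since $\eta$ is arbitrary,
the mean discrepancy tends to zero, and (i) follows. For (ii), exchange the
roles of $g$ and $n$. The argument for $\widetilde f_g(n)$ is the same.
\end{proof}

Because the weights in Theorem~\ref{thm:bilinear} are arbitrary, part (i)
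remains true when $n$ is restricted to any prescribed set of positive density.
For the same reason, the sequence $\e(af_g(n))$ is asymptotically orthogonal,
for almost all $g\le G$, to any prescribed bounded sequence, such as the
M\"obius function.

\section{Single Exponential Sums with a Fixed Base}\label{sec:fixed}

Admissible sets may contain very large integers. We can therefore apply
Theorem~\ref{thm:multi} to the powers of one base.

\begin{theorem}\label{thm:fixed}
Fix integers $g>1$ and $a\ne0$. Let $z=z(N)$ satisfy $z=N^{o(1)}$ and
$\log z=(\log N)^{1-o(1)}$. Let $\ell(n)$ be the least prime factor of $n$ that
exceeds $z$, with $\ell(n)=1$ if there is none. Then $z<\ell(n)\le N^{o(1)}$
for all but $o(N)$ integers $n\le N$, and
$$
\sum_{n\le N}\e\left(a\,\frac{g^{n-1}-1}{n/\ell(n)}\right)=o(N).
$$
\end{theorem}

\begin{proof}
Put $Z=\exp(\sqrt{L\log z}\,)$. Then $Z=N^{o(1)}$ and $\log Z/\log z\to\infty$.
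By~\eqref{eq:sieve}, we have $z<\ell(n)\le Z$ for all but $o(N)$ integers
$n\le N$. This is the first assertion.

Fix $\delta\in(0,1/100]$, and note that $z>Q^{1/\delta}$ for large $N$.
Starting at $z$, cover $(z,Z]$ by $O(L^3)$ consecutive intervals
$\cI=(X,X(1+L^{-2})]$. For each of them, let $\cR_\cI$ be the set of
$r\in\cN(N/X)$ that have no prime factor in $(z,X]$, and put
$$
\Sigma_\cI=\sum_{\ell\in\cI}\ \sum_{r\in\cR_\cI}
\e\left(a\,\frac{g^{\ell r-1}-1}{r}\right).
$$
We claim that the sum in the theorem equals $\sum_\cI\Sigma_\cI+O(\delta N)$.

Consider the pairs $(\ell,r)$ with $\ell\in\cI$ and $r\le N/X$, for which
either $\ell r>N$ or $r$ has a prime factor in $\cI$. There are
$O(N/(\ell L^2))$ such pairs for each $\ell$, and so $o(N)$ in all. Every other
pair that occurs in some $\Sigma_\cI$ gives an integer $n=\ell r\le N$ with
$\ell(n)=\ell$, and distinct pairs give distinct integers. Conversely, apart
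from $o(N)$ integers, $n\le N$ is obtained in this way unless
$n/\ell(n)\notin\cN(N/X)$, where $\ell(n)\in\cI$. Since $N/X=N^{1-o(1)}$ and
$\ell(n)>Q^{1/\delta}$, any such $n$ belongs to the set $\cE$ of
Lemma~\ref{lem:typical}. This proves the claim.

We now apply the Cauchy inequality and extend the sum over $\ell$ to all
integers $h\in\cI$. This gives
$$
|\Sigma_\cI|^2\le X\sum_{m\in\cR_\cI}\sum_{r\in\cR_\cI}
\left|\sum_{h\in\cI}\e\left(\frac{ag^{hr-1}}{r}-\frac{ag^{hm-1}}{m}\right)
\right|.
$$
Let $Y'\le Y$ be the value of the parameter $Y$ when $N$ is replaced by $N/X$.
Shift $h$ by $h_1+\cdots+h_d$ and average over the integers $0\le h_j\le Y'$.
This changes the inner sum by $O(dY)$. With $u_j=g^{h_j}$, we have
$$
g^{(h+h_1+\cdots+h_d)r-1}=g^{hr-1}(u_1\cdots u_d)^r,
$$
and likewise for $m$. The set $\{g^j:0\le j\le Y'\}$ is admissible for $N/X$,
and $q(r)\nmid ag$ when $N$ is large. The inner sum is therefore at most
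$X\Theta(r)+O(dY)$ in absolute value, where $\Theta$ is as in
Theorem~\ref{thm:multi} with $N/X$ in place of $N$, $b=0$ and $t=m$. Since
$X\ge z>Y^{10}$, that theorem gives
$$
|\Sigma_\cI|^2\ll N^2\left(\exp(-L^{1/11})+dY/X\right)\ll N^2\exp(-L^{1/11}).
$$
Thus $\sum_\cI|\Sigma_\cI|=o(N)$. Since $\delta$ can be taken arbitrarily
small, the theorem follows.
\end{proof}

\section{Open Questions}

The main question is still whether $T_g(a;N)=o(N)$ for a fixed base $g>1$.
Theorem~\ref{thm:bilinear} does not apply to any prescribed base, and the proof
of Theorem~\ref{thm:fixed} depends on the prime $\ell(n)$ being absent from the
denominator.

Two further problems seem more accessible. The first is to prove
Corollary~\ref{cor:ud} for $G=\exp((\log N)^{1-c})$ with some absolute constant
$c>0$. The chief obstacle comes from the integers $n$ with $P(n)$ close to
$N^{1/2}$, which are covered by neither Lemma~\ref{lem:small} nor
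Lemma~\ref{lem:large}. The second is to treat almost all \emph{prime} bases
$g\le N^\eps$, for which the factorization used in Theorem~\ref{thm:short} is
not available.

\end{document}
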